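# Integration over convex bodies with nearly linear memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integration over a convex body $A\subset\mathbb R^d$ that contains the unit ball, lies in the ball of radius $r$, and is given by a membership oracle. Hit-and-run and the ball walk store a single point, but their cost grows like $r^2$. Rounding reduces this to a power of $\log r$, but stores a $d\times d$ matrix. We show that nearly linear memory suffices for a cost that is subpolynomial in $r$. With $O(d\log^2(2dr/\varepsilon))$ bits, square integrable functions can be integrated with error $\varepsilon$ at cost $d^{O(1/\delta)}r^{\delta}\varepsilon^{-2}$, up to logarithmic factors, for every fixed $\delta>0$. Corresponding bounds hold for sampling, for the volume and for log-concave densities. The main tool is a rounding map that is never stored but is recomputed from the oracle, a few vectors and a list of lattice indices.

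## 1. Introduction and results

A basic task of high-dimensional numerical integration is to approximate
$$S(f,A)=\frac1{\operatorname{vol}(A)}\int_A f(x)\,dx ,$$
where the function $f$ and the convex body $A$ are known only through oracles. Let $B$ be the Euclidean unit ball of $\mathbb R^d$ and let $r\in\mathbb N$. Following Rudolf [Ru12], we consider the classes
$$\mathcal S_d(r)=\{A\text{ convex}\mid B\subset A\subset rB\},\qquad \mathcal F_p(r,d)=\{(f,A)\mid A\in\mathcal S_d(r),\ \|f\|_p\le1\}.$$
The norm refers to the uniform distribution on $A$, and errors are measured in the root mean square sense.

Two kinds of algorithms are available.

- One can run a Markov chain on $A$ itself. For fixed $p>2$, hit-and-run reaches the error $\varepsilon$ after $O(d^2r^2(\varepsilon^{-2}+d\log r))$ steps [Ru12, Theorem 4.13]. It stores $O(d)$ numbers. The factor $r^2$ is not an artifact of the analysis, since the chain moves diffusively along a long cylinder.
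- One can first *round* the body, that is, find an affine map that makes $r$ polynomial in $d$ [DFK91, KLS97]. The cost is then polynomial in $d$ and $\log r$. But the map consists of about $d^2$ numbers, as does the covariance matrix of an adaptive Metropolis algorithm.

The constraints $B\subset A\subset rB$ are described by only $\log r$ digits, so the two costs differ exponentially. Must an algorithm with the memory of a Markov chain pay a fixed power of $r$?

We prove that the answer is no. Cost means the number of bit operations and oracle calls, and memory is counted in bits, see Section 2.1. Logarithms are to base 2 and implied constants are absolute. Put
$$\Lambda=2d\log(2r),\qquad \kappa=1+\frac{\log r}{\log\Lambda},\qquad\text{so that}\qquad r=\Lambda^{\kappa-1}.$$

**Theorem 4.1.** *For every $k\in\mathbb N$ and $\varepsilon\in(0,1)$ there is a randomized algorithm with error at most $\varepsilon$ on $\mathcal F_2(r,d)$, memory $O(d\log^2(2dr/\varepsilon))$ and cost*
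$$\Big(\Lambda^{O(k+\kappa/k)}+\varepsilon^{-2}\Lambda^{O(k+\log\kappa)}\Big)\log^{O(1)}(2/\varepsilon).\tag{1.1}$$

The first term plays the role of a burn-in, and the second is the cost of the samples. For $k=\lceil\sqrt\kappa\,\rceil$ the factor $r^2=\Lambda^{2\kappa-2}$ of hit-and-run is replaced by
$$\Lambda^{O(\sqrt\kappa)}=\exp\Big(O\big(\sqrt{\log\Lambda\cdot\log(\Lambda r)}\big)\Big).$$
This is at most $C_\delta\,d^{O(1/\delta)}r^\delta$ for every $\delta>0$. For fixed $k$ the burn-in is $\Lambda^{O(k)}r^{O(1/k)}$, and each sample then has quasi-polynomial cost $\Lambda^{O(k+\log\log(4r))}$. The memory is $d^{1+o(1)}$ whenever $\log(r/\varepsilon)=d^{o(1)}$.

The bound (1.1) also holds for the volume of $A$ (Theorem 4.2). It extends to integration with respect to log-concave densities, the other application in [Ru12] (Theorem 4.3). All of these results follow from one theorem on rounding.

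**Theorem 3.5** (short form). *At cost $\Lambda^{O(k+\kappa/k)}$ and with memory $O(d\log^2(2dr))$ one can find, with probability $0.99$, a description of an affine map $\Phi$ such that*
$$B\subset\Phi^{-1}(A)\subset\Lambda^{O(1)}B .$$
*Given the description and the oracle, $\Phi$ can be evaluated to $b$ digits at cost $b^{O(1)}\Lambda^{O(k+\log\kappa)}$.*

Here is the idea. A rounding map can be built from about $d$ gradients of the gauge function of $A$. A gradient can be recomputed from the point where it was taken, but $d$ points take as much memory as a matrix. We show that there is a single point such that the gradients in a small cube around it detect every direction in which the body is thin. In that cube we use the nodes of a randomly shifted lattice rule, so each gradient is identified by one integer.

The gradients report the widths of the body only up to a polynomial distortion. One such step therefore removes only a power of $r$, and we compose several steps.

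Chapter 2 fixes the model and treats bodies that are already round. Chapter 3 constructs the rounding, and Chapter 4 contains the applications. Earlier work is discussed at the end of each chapter.

## 2. Markov chains with bounded memory

We first specify how memory is counted. Then we check that the Metropolis algorithm can be run with few digits.

### 2.1. The model

An algorithm is a probabilistic Turing machine with oracles. Random bits can be read only once. The memory includes all intermediate results and the oracle queries. The Euclidean norm is denoted by $|\cdot|$.

**Definition 2.1** (test). A *test* for a convex body $K$ is a deterministic procedure which, given a rational point $y$ and $b\in\mathbb N$, returns $\mathbf 1_K(y')$ for some $y'$ with $|y'-y|\le2^{-b}$. The call has *size* $b$ if the coordinates of $y$ have at most $b$ bits.

The body $A$ is given by a test. An exact membership oracle is a special case. It will be essential that equal calls receive equal answers.

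The *gauge* of $K$ is $p_K(y)=\inf\{t>0\mid y\in tK\}$. If $K\supset sB$ with $s\le1$, then $p_K$ is convex and $1/s$-Lipschitz. Bisection over $t$ then yields $p_K(y)$ up to $2^{-b}$, for a point $y$ with $b$-bit coordinates. The number and the size of the calls needed are $O(b+\log(d/s))$.

**Definition 2.2** ($b$-sample). A random vector $Y$ is a *$b$-sample* of a distribution $\pi$ if it can be coupled with $X\sim\pi$ so that $\Pr(|X-Y|>2^{-b})\le2^{-b}$.

We often use the following elementary bound. If $U$ is uniform on $[-a,a]^d$, then
$$\|\mathrm{law}(U+v)-\mathrm{law}(U)\|_{\rm tv}\le\frac{\sqrt d\,|v|}{2a}.\tag{2.1}$$

### 2.2. Sampling in a round body

Let $\varrho>0$ be log-concave on $RB$, and let $\log\varrho$ have Lipschitz constant $L$. Consider the lazy Metropolis algorithm based on the ball walk with radius $\min\{1/L,R/\sqrt{d+1}\}$. By a result of Mathé and Novak [MN07], see [Ru12, Corollary 4.6], its $L_2$-spectral gap is at least
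$$\frac{10^{-6}}{d+1}\min\Big\{\frac1{R^2L^2},\frac1{d+1}\Big\}.\tag{2.2}$$

**Lemma 2.3.** *Let $B\subset K\subset RB$ and $|c|\le R$. Let $\pi$ be the distribution on $K$ with density proportional to $e^{-\langle c,y\rangle}$. Then a $b$-sample of $\pi$ can be generated with a number of operations and evaluations of $p_K$ that is polynomial in $d$, $R$ and $b$. It suffices to know $p_K$ and $c$ to $O(b+\log(dR))$ digits, and the memory is $O(d(b+\log(dR)))$.*

*Proof.* Put $a=d+R^2$ and
$$\varrho(y)=\exp\big(-\langle c,y\rangle-2a\,(p_K(y)-1)_+\big),\qquad y\in RB.$$
Then (2.2) applies with $L=3a$. Let $T$ be exponentially distributed with rate $2a$. We have $e^{-2a(p_K(y)-1)_+}=\Pr(y\in(1+T)K)$ and
$$\int_{(1+t)K}e^{-\langle c,y\rangle}dy\le e^{at}\int_Ke^{-\langle c,y\rangle}dy,\qquad t\ge0.$$
Since $\mathbf E e^{aT}=2$, the normalized density $\varrho$ gives mass at least $1/2$ to $K$. Conditioned on $K$ it equals $\pi$.

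Start the chain from the uniform distribution on $RB$. Its density with respect to the target is at most $e^{2LR}$. Run $n$ steps and return the final state if it lies in $K$. Otherwise start again, and return $0$ after $b+2$ unsuccessful runs. By (2.2), a polynomial $n$ brings the output within $2^{-b-1}$ of $\pi$ in total variation.

It remains to control the rounding errors. The procedure is driven by coins, uniform numbers in $[0,1]$ and uniform points of $B$. The machine can produce each of these up to an error $\eta$, except with probability $\eta$, in memory $O(d\log(d/\eta))$. For the points of $B$ it normalizes a Gaussian vector. It evaluates $\log\varrho$ and $p_K$ up to $\eta$.

As long as the machine takes the same decisions as the exact procedure, the two states differ by at most $\eta'=(n+R)\eta$. A decision can differ in only two cases:

- a uniform number lies within $O(L\eta')$ of the acceptance probability;
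- an initial state or a proposal lies within $2R\eta'$ of $\partial K$ or $\partial(RB)$.

The part of a convex surface inside a ball has at most the area of the sphere. Hence the $\zeta$-neighbourhood of a convex surface fills at most a fraction $2\zeta dL$ of any ball of radius at least $1/L$. So the probability that some decision differs is at most $\eta$ times a polynomial in $d,R,b$. A choice $\log(1/\eta)=O(b+\log(dR))$ completes the proof. ∎

### 2.3. Notes and remarks

Replacing a convex body by an exponential penalty goes back to Applegate and Kannan [AK91]. The bound for hit-and-run in [Ru12] rests on the conductance estimate of Lovász and Vempala [LV06]. Kook and Vempala [KV26] bound the spectral gap in terms of the Poincaré constant, which can be of order $r^2$ on $\mathcal S_d(r)$. We need only some polynomial bound, so (2.2) is enough.

## 3. Rounding without a matrix

Sections 3.1 and 3.2 show how a short description can detect all thin directions of a symmetric body. Section 3.3 turns this into one rounding step, and Section 3.4 composes the steps.

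In Sections 3.1–3.3, $\rho$ is a power of four with
$$\rho\ge2^{10}d^2,$$
and $q$ is a prime in $[\rho^{50},2\rho^{50}]$. No attempt is made to optimize exponents.

### 3.1. Reproducible gradients

Let $p$ be a norm on $\mathbb R^d$ with $p(y)\le|y|$. Put $\tau=\rho^{-15}$ and $h=\tau^2$. We assume that a deterministic procedure computes values $\tilde p(y)\in\rho^{-46}\mathbb Z$ with $|\tilde p(y)-p(y)|\le h\tau/2$.

For a rational point $y$ we define a vector $g(y)$. If
$$\tilde p(y+he_i)+\tilde p(y-he_i)-2\tilde p(y)\le6h\tau\qquad\text{for } i=1,\dots,d,\tag{3.1}$$
then $g(y)$ has the coordinates $(\tilde p(y+he_i)-\tilde p(y-he_i))/(2h)$. Otherwise $g(y)=0$.

For $a\in\{d,d+2\}$ let $U_a$ be uniform on $[-a,a]^d$. Let $[U_a]$ be obtained by rounding each coordinate down to the grid $-a+(2a/q)\mathbb Z$.

**Lemma 3.1.** *For all rational $x,y$ and all $v\in\mathbb R^d$,*
$$|\langle g(y),v\rangle|\le p(v)+\rho^{-14}|v|,\tag{3.2}$$
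$$\mathbf E\,\big|g(x+[U_a])-\nabla p(x+U_a)\big|\le\rho^{-14}.\tag{3.3}$$
*In particular $|g(y)|\le2$.*

*Proof.* Let $|y'-y|\le h\tau/2$. Each value $\tilde p(y+w)$ is within $h\tau$ of $p(y'+w)$.

Suppose that (3.1) holds. Then the second differences of $p$ at $y'$ are at most $10h\tau$. The $i$th coordinate of a subgradient $\xi\in\partial p(y')$ lies between the backward and the forward difference quotient. Hence it is within $5\tau$ of the central quotient, and within $6\tau$ of $g(y)_i$. Thus
$$|g(y)-\xi|\le6\sqrt d\,\tau.\tag{3.4}$$
A subgradient of a norm satisfies $|\langle\xi,v\rangle|\le p(v)$, so (3.2) follows. If (3.1) fails, (3.2) is trivial.

For (3.3) take $y=x+[U_a]$ and $y'=x+U_a$. Their distance is at most $2a\sqrt d/q\le h\tau/2$. If (3.1) fails, some second difference of $p$ at $y'$ exceeds $2h\tau$. For a convex 1-Lipschitz function on $\mathbb R$, the second difference with step $h$ is non-negative and has integral at most $2h^2$. So each second difference at $y'$ has expectation at most $h^2/d$. By Markov's inequality, (3.1) fails with probability at most $h/(2\tau)=\tau/2$. Together with (3.4), the left side of (3.3) is at most $7\sqrt d\,\tau\le\rho^{-14}$. ∎

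### 3.2. A point that sees all thin directions

Around an arbitrary point the gradients may carry little information. For example, they are constant in the interior of the cone over a facet. We find a good point by minimizing a randomly tilted average of $p$. Define
$$\varphi(x)=\mathbf E\,p(x+U_d),\qquad \psi(x)=\varphi(x)+\tfrac12\sigma^2|x|^2,\qquad\sigma=\rho^{-6}.$$
The function $\varphi$ is convex, with $\varphi\ge p$, $\varphi(0)\le d^{3/2}$ and $\nabla\varphi(x)=\mathbf E\nabla p(x+U_d)$. By (2.1) its gradient is 1-Lipschitz. Let $x_\theta$ be the minimizer of $\psi(x)-\langle\theta,x\rangle$.

**Lemma 3.2.** *Let $\theta$ be uniform on $[-\sigma,\sigma]^d$. With probability at least $1-1/\rho$, all $u\in B$ satisfy*
$$p(u)\le\frac1{2\rho}+\frac{d\rho^{10}}2\big(\varphi(x_\theta+u)+\varphi(x_\theta-u)-2\varphi(x_\theta)\big).$$

*Proof.* Let $\psi^*$ be the convex conjugate of $\psi$, so that $x_\theta=\nabla\psi^*(\theta)$. Comparing $x_\theta$ with the point $0$ gives
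$$p(x_\theta)\le\varphi(0)+\langle\theta,x_\theta\rangle-\tfrac12\sigma^2|x_\theta|^2\le d^{3/2}+\frac{|\theta|^2}{2\sigma^2}\le3d^{3/2}\tag{3.5}$$
for every $\theta$ with $|\theta|\le2\sigma\sqrt d$.

Let $a_1,\dots,a_d$ be the vectors that Proposition A.2(i) provides for $p$. They satisfy $|a_i|\le1$. Put $t=\rho^{-10}$ and
$$D_i=\psi^*(\theta+ta_i)+\psi^*(\theta-ta_i)-2\psi^*(\theta).$$
By convexity,
$$0\le D_i\le t\,\langle a_i,\;x_{\theta+ta_i}-x_{\theta-ta_i}\rangle .$$
By (3.5) we have $|\langle a_i,x_{\theta\pm ta_i}\rangle|\le3d^{3/2}$. By (2.1) the laws of $\theta+ta_i$ and $\theta-ta_i$ have total variation distance at most $t\sqrt d/\sigma$. Hence $\mathbf ED_i\le6d^2t^2/\sigma$. With probability at least $1-1/\rho$ we therefore have
$$\max_iD_i\le6d^3\rho\, t^2/\sigma .$$

Now add the two Fenchel inequalities
$$\psi(x_\theta\pm u)\ge\langle\theta\pm ta_i,\,x_\theta\pm u\rangle-\psi^*(\theta\pm ta_i),$$
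and use $\psi(x_\theta)=\langle\theta,x_\theta\rangle-\psi^*(\theta)$. Doing the same with $-u$ in place of $u$, we obtain
$$\psi(x_\theta+u)+\psi(x_\theta-u)-2\psi(x_\theta)\ge2t\,|\langle a_i,u\rangle|-D_i .$$
The quadratic part of $\psi$ contributes at most $\sigma^2$ to the left side. Moreover $|\langle a_i,u\rangle|\ge p(u)/d$ for some $i$. The assertion follows, because
$$\frac d{2t}\Big(\frac{6d^3\rho t^2}\sigma+\sigma^2\Big)=\frac{3d^4}{\rho^3}+\frac d{2\rho^2}\le\frac1{2\rho}.\qquad∎$$

The following procedure approximates $x_\theta$ and selects a few gradients near it.

> **Procedure** Select$(p,\rho)$
>
> 1. Draw $\theta$ uniformly from $[-\sigma,\sigma]^d$, keeping $O(\log\rho)$ digits. Put $x:=0$.
> 2. Repeat $\rho^{13}$ times: let $\bar g$ be the mean of $\rho^{39}$ independent copies of $g(x+[U_d])$, and put $x:=x-\frac12(\bar g+\sigma^2x-\theta)$, rounded to $O(\log\rho)$ digits.
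> 3. Draw $\alpha,\beta$ independently and uniformly from $\{0,\dots,q-1\}^d$. For $0\le j<q$ write
> $$g_j=g\Big(x-(d+2)\mathbf 1+\tfrac{2d+4}q\big((\alpha+j\beta)\bmod q\big)\Big),\qquad G_J=\sum_{j\in J}g_jg_j^{\mathsf T}.$$
> 4. Put $J:=\emptyset$. For $j=0,\dots,q-1$, add $j$ to $J$ if
> $$\det(I+\rho^{24}G_{J\cup\{j\}})>2\det(I+\rho^{24}G_J).$$
> 5. Return $(x,\alpha,\beta,J)$.

Here $\mathbf 1=(1,\dots,1)$. The matrices $G_J$ are not stored. An entry is recomputed from $(x,\alpha,\beta,J)$ whenever it is needed, one vector $g_j$ at a time. Let $G=G_J$ for the final set $J$.

**Proposition 3.3.** *Select uses $\rho^{O(1)}$ operations and evaluations of $\tilde p$, and memory $O(d\log^2\rho)$. It returns a set $J$ with $|J|\le75\,d\log\rho$. With probability at least $1-3/\rho$,*
$$u\in B,\quad\langle Gu,u\rangle\le\rho^{-24}\qquad\Longrightarrow\qquad p(u)\le1/\rho.\tag{3.6}$$

*Proof.* Every selected index doubles the determinant, so
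$$2^{|J|}\le(1+4q\rho^{24})^d\le\rho^{75d}.$$
Thus $J$ takes $O(d\log^2\rho)$ bits. After multiplication by a fixed power of $\rho$, the matrices in step 4 have integer entries with $O(\log\rho)$ bits. Lemma A.1 computes their determinants within the stated bounds.

Next we show that $|x-x_\theta|\le1$ with probability at least $1-1/\rho$. The map $x\mapsto x-\frac12(\nabla\psi(x)-\theta)$ is a contraction with factor $1-\sigma^2/2$. Its fixed point is $x_\theta$, and $|x_\theta|\le2/\sigma^2$. By Chebyshev's inequality, $\bar g$ deviates from its mean by more than $\sigma^2/8$ with probability at most $256\rho^{-15}$. So with probability at least $1-1/\rho$ this happens in no iteration. By (3.3), every iteration then differs from the exact one by at most $\sigma^2/4$, rounding included. Hence
$$|x-x_\theta|\le2\rho^{12}e^{-\rho/2}+\tfrac12\le1 .$$

Let $C=\mathbf E\,g(x+[U_{d+2}])\,g(x+[U_{d+2}])^{\mathsf T}$, with $x$ fixed. Since $q$ is prime, the nodes in step 3 are pairwise independent copies of $x+[U_{d+2}]$. Therefore $\hat C=\frac1q\sum_{j<q}g_jg_j^{\mathsf T}$ satisfies $\mathbf E\|\hat C-C\|_F^2\le16/q$. With probability at least $1-1/\rho$ we get $C\preceq\hat C+\rho^{-24}I$.

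If $j$ was rejected when the current set was $J'$, then $\langle(\rho^{-24}I+G_{J'})^{-1}g_j,g_j\rangle\le1$. This implies $g_jg_j^{\mathsf T}\preceq\rho^{-24}I+G$. The same bound is trivial for $j\in J$. Consequently
$$C\preceq G+2\rho^{-24}I .$$

Assume that these two events and the event of Lemma 3.2 occur, and let $u$ be as in (3.6). By (3.3) and the Cauchy–Schwarz inequality,
$$\mathbf E\,|\langle\nabla p(x+U_{d+2}),u\rangle|\le\rho^{-14}+\sqrt3\,\rho^{-12}\le2\rho^{-12}.$$
For $|s|\le1$ the cube $x_\theta+su+[-d,d]^d$ lies in $x+[-d-2,d+2]^d$. The ratio of their volumes is $(1+2/d)^d<8$. Hence
$$|\langle\nabla\varphi(x_\theta+su),u\rangle|\le16\rho^{-12},\qquad|s|\le1 .$$
So the second difference in Lemma 3.2 is at most $32\rho^{-12}$, and
$$p(u)\le\frac1{2\rho}+\frac{16d}{\rho^2}\le\frac1\rho.\qquad∎$$

### 3.3. One rounding step

The body need not be symmetric, and the origin may lie near a corner. So we first move the centre. We work only with the part of the body within distance $\rho^{14}$ of the origin, which makes the cost independent of its true size.

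**Proposition 3.4.** *Let $B\subset K\subset sB$ with $s\ge\rho^{14}$, and let $K$ be given by a test. With $\rho^{O(1)}$ operations and calls of size $O(\log\rho)$, and with memory $O(d\log^2\rho)$, one can compute $(z,x,\alpha,\beta,J)$ with the following property. With probability at least $1-4/\rho$, the matrix*
$$M=\frac1{8d}\Big(I+\rho\,(I+\rho^{24}G)^{-1}\Big)\tag{3.7}$$
*satisfies*
$$B\subset M^{-1}(K-z)\subset\frac s{\sqrt\rho}\,B .$$
*An entry of $G$ can be recomputed deterministically with $(d\log\rho)^{O(1)}$ operations and calls of size $O(\log\rho)$, in additional memory $O(d\log\rho)$.*

*Proof.* Let $R=\rho^{14}$ and $K'=K\cap RB$, and let $m$ be the centroid of $K'$. Average $\rho^{O(1)}$ independent $O(\log\rho)$-samples of the uniform distribution on $K'$, generated by Lemma 2.3. By Chebyshev's inequality this gives a point $z$ with $|z-m|\le1/(2d)$, with probability at least $1-1/\rho$. Assume that this holds.

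Since $K'-K'\supset2B$, we have $z-m\in\frac1{4d}(K'-K')$. By Proposition A.2(ii),
$$z+\tfrac1{4d}(K'-K')\subset m+\tfrac1{2d}(K'-K')\subset K'.$$
So the symmetric body $D=4d\big((K'-z)\cap(z-K')\big)$ satisfies
$$B\subset K'\subset D,\qquad z+\tfrac1{4d}D\subset K.\tag{3.8}$$
Let $p=p_D$. It is the maximum of the gauges of $K-z$ and $RB-z$ at $y$ and $-y$, divided by $4d$. Hence $\tilde p$ can be computed by bisection. Run Select$(p,\rho)$ and assume (3.6). The claims about cost and memory follow from Lemma 2.3 and Proposition 3.3.

*The inner inclusion.* Let $v\in B$ and $u=(I+\rho^{24}G)^{-1}v$. Then $u\in B$ and $\langle Gu,u\rangle\le\rho^{-24}$, so $p(u)\le1/\rho$. Therefore
$$p(8dMv)\le p(v)+\rho\,p(u)\le2 .$$
By (3.8), $z+Mv\in K$.

*The outer inclusion.* If $\lambda$ is an eigenvalue of $\rho^{24}G$, the corresponding eigenvalue of $(8dM)^{-1}$ is
$$\frac{1+\lambda}{1+\rho+\lambda}\le\frac1\rho+\sqrt\lambda .$$
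Hence
$$|(8dM)^{-1}y|\le\frac{|y|}\rho+\rho^{12}\langle Gy,y\rangle^{1/2}.\tag{3.9}$$
Let $y=w-z$ with $w\in K$. Both $z$ and $(R/s)w$ lie in $K'\subset D$. Thus $p(y)\le2s/R$, and also $|y|\le2s$. By (3.2), $|\langle g_j,y\rangle|\le4s\rho^{-14}$ for all $j$. Since $\sqrt{|J|}\le\rho/2$, the right side of (3.9) is at most $4s/\rho$. So
$$|M^{-1}y|\le32\,ds/\rho\le s/\sqrt\rho .\qquad∎$$

### 3.4. Composition of the steps

Finding a step costs a power of $\rho$, whereas applying it costs only a power of $d\log\rho$. The next theorem exploits this difference.

**Theorem 3.5.** *Let $k\in\mathbb N$, and let $A\in\mathcal S_d(r)$ be given by a test. There is an algorithm with cost $\Lambda^{O(k+\kappa/k)}$ and memory $O(d\log^2(2dr))$ which, with probability at least $0.99$, leaves in memory a description of an affine bijection $\Phi$ with the following properties.*

*(i) $B\subset\Phi^{-1}(A)\subset(32\Lambda)^{28}B$.*

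*(ii) At cost $b^{O(1)}\Lambda^{O(k+\log\kappa)}$ and with memory $O(d(b+\log^2(2dr)))$ one can deterministically*

- *answer a call of size $b$ to a test for $\Phi^{-1}(A)$,*
- *compute $\Phi(y)$ up to $2^{-b}$, for $y$ with $b$-bit coordinates,*
- *compute the determinant of the linear part of $\Phi$.*

*Proof.* **The steps.** Let $\rho_*$ be the least power of four with $\rho_*\ge2^8\Lambda^2$. Let $P$ be the least power of four with $P\ge\max\{\rho_*,r^{1/k}\}$. Put $K_0=A$ and $r_0=r$.

As long as $r_{i-1}\ge\rho_*^{14}$, let $\rho_i$ be the largest power of four not exceeding $\min\{P,r_{i-1}^{1/14}\}$. Then $\rho_i\ge\rho_*\ge2^{10}d^2$. Apply Proposition 3.4 to $K_{i-1}$ with this parameter, and put
$$K_i=M_i^{-1}(K_{i-1}-z_i),\qquad r_i=r_{i-1}/\sqrt{\rho_i}.$$
Let $\ell$ be the number of steps, and let $\Phi$ be the resulting affine map from $K_\ell$ onto $A$. If $\ell=0$, then $\Phi$ is the identity and there is nothing to prove. So let $\ell\ge1$, which implies $r\ge\Lambda\ge d$.

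We have
$$\sum_i\log\rho_i\le2\log r,\qquad \ell\le\log r.\tag{3.10}$$
All steps succeed with probability at least $1-4\ell/\rho_*\ge0.99$. Then $B\subset K_i\subset r_iB$ for all $i$, and (i) follows from $r_\ell<\rho_*^{14}$. We assume this event from now on. On the complementary event the algorithm is stopped if it exceeds the stated bounds.

At most $2k$ steps have $\rho_i=P$. In any other step $\rho_i>r_{i-1}^{1/14}/4\ge r_{i-1}^{1/28}$, so that $\log r_i\le\frac{55}{56}\log r_{i-1}$. Since $\Lambda\le r_{i-1}\le\Lambda^\kappa$, we obtain
$$\ell=O(k+\log\kappa).\tag{3.11}$$

**A test for $K_i$.** Given a call $(y,b)$ of size $b$, put $\eta=2^{-b}/((i+2)r)$. Let $y_i$ be a dyadic approximation of $y$ up to $\eta$. For $j=i,\dots,1$ compute a dyadic vector $y_{j-1}$ within $\eta$ of $z_j+M_jy_j$. Then call the test for $A$ at $y_0$ with accuracy $\eta$.

The affine map between any two of the bodies $K_0,\dots,K_i$ takes $B$ into $rB$. So its linear part has norm at most $r$. Hence the answer equals $\mathbf 1_{K_i}(y')$ for some $y'$ with $|y'-y|\le(i+2)r\eta=2^{-b}$. For the same reason all $y_j$ have coordinates with $O(b+\log r)$ bits. For $i=\ell$, the point $y_0$ is within $2^{-b}$ of $\Phi(y)$.

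By (3.7), multiplication by $M_j$ amounts to solving a linear system with matrix $I+\rho_j^{24}G_j$, where $G_j$ belongs to step $j$. We solve it with Lemma A.1. Whenever an entry of $G_j$ is requested, we recompute it as in Proposition 3.4 from the test for $K_{j-1}$, which has already been defined. That test is deterministic, so we obtain exactly the matrix that was used in the construction. These inner calls have size $O(\log\rho_j)=O(\log r)$, *whatever the value of $b$*. Thus the precision does not grow with the depth of the recursion.

**Cost.** Let $c_i$ be the cost of a call to the test for $K_i$ of the size $O(\log r)$ just mentioned. Then $c_0\le\Lambda^{O(1)}$ and
$$c_i\le\Lambda^{O(1)}\max_{j<i}c_j,\qquad\text{so}\qquad c_i\le\Lambda^{O(i+1)}.$$
A call of size $b$ costs at most $b^{O(1)}\Lambda^{O(i+1)}$. With (3.11) this is the bound in (ii). The determinant is the product of the numbers
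$$\det M_j=(8d)^{-d}\,\frac{\det\big((1+\rho_j)I+\rho_j^{24}G_j\big)}{\det\big(I+\rho_j^{24}G_j\big)},$$
which Lemma A.1 computes within the same bound. The construction of all steps costs at most
$$\ell\,P^{O(1)}\Lambda^{O(\ell)}=\Lambda^{O(k+\kappa/k)},$$
because $P\le\Lambda^{O(1+\kappa/k)}$ and $\log\kappa\le k+\kappa/k$.

**Memory.** By (3.10), the descriptions of all steps take $O(d\sum_i\log^2\rho_i)=O(d\log^2r)$ bits. The outermost call of a test needs $O(d(b+\log r))$ bits. There are at most $\ell\le\log r$ nested inner calls, and each needs $O(d\log r)$ bits. The construction of a step needs a further $O(d\log^2\rho_i)$ bits. ∎

**Corollary 3.6.** *Suppose that the construction of Theorem 3.5 has succeeded. Then independent $b$-samples of the uniform distribution on $A$ can be generated at cost $b^{O(1)}\Lambda^{O(k+\log\kappa)}$ each, with memory $O(d(b+\log^2(2dr)))$.*

*Proof.* By Lemma 2.3, generate a $\lceil b+\log(2r)\rceil$-sample for $\Phi^{-1}(A)$. Then apply $\Phi$ up to an error $2^{-b-1}$. The linear part of $\Phi$ has norm at most $r$. ∎

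### 3.5. Notes and remarks

Rounding has been part of volume computation since Dyer, Frieze and Kannan [DFK91]. Its oracle complexity has been studied extensively, see [KLS97, JLLV20, LPST26]. These algorithms store the transformation. Diagonal and low-rank preconditioners, as in [HL26, SCC26], are much cheaper. They cannot round a body that is long in an arbitrary subspace of dimension $d/2$.

Several ingredients above are known.

- Subgradients are obtained from finite differences at random points by Lee, Sidford and Vempala [LSV18].
- Sums of outer products of gradients serve as preconditioners in AdaGrad [DHS11], and gradient covariances are used for Markov chains in [SCC26].
- Step 4 of Select is a deterministic form of online row sampling [CMP16].
- Lemma 3.2 is a quantitative relative of Alexandrov's theorem on second derivatives, applied to $\psi^*$.
- Blanchard [Bl24, Section 3.1] observes, for a particular piecewise linear function, that its gradients can be seen again by querying near one stored point.
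- Ill-conditioned linear systems are solved in nearly linear space by Liu, Nguyen and Yang [LNY25], much faster than in Lemma A.1.

The contribution of this chapter is the short description for an arbitrary body, in Propositions 3.3 and 3.4, and the composition of such descriptions.

## 4. Applications

We apply Theorem 3.5 to the two integration problems of [Ru12] and to the volume.

### 4.1. Integration over a convex body

A function in $L_2$ is defined only almost everywhere, while a query has finitely many digits. We therefore let the random number generator supply the remaining digits. That is, the oracle for $f$ receives a rational cube and returns the value of $f$ at a uniform point of the cube, truncated to a requested number of digits. We put $f=0$ outside $A$.

**Theorem 4.1.** *For every $k\in\mathbb N$ and $\varepsilon\in(0,1)$ there is a randomized algorithm $\hat S$ with memory $O(d\log^2(2dr/\varepsilon))$ and cost (1.1) such that*
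$$\sup_{(f,A)\in\mathcal F_2(r,d)}\big(\mathbf E\,|\hat S(f,A)-S(f,A)|^2\big)^{1/2}\le\varepsilon .$$

*Proof.* Let $b$ be even. Let $X$ be uniform on $A$, and let $Y$ be a $b$-sample from Corollary 3.6. Let $W$ be independent of both and uniform on $[-2^{-b/2},2^{-b/2}]^d$.

For $|w|\le1$ we have $(1-|w|)A\subset A\cap(A+w)$. So a shift by $w$ changes the law of $X$ by at most $d|w|$ in total variation. Together with (2.1) this gives
$$\|\mathrm{law}(Y+W)-\mathrm{law}(X)\|_{\rm tv}\le3d^{3/2}2^{-b/2}.$$
Put $n=\lceil100\varepsilon^{-2}\rceil$, and choose $b=O(\log(2d/\varepsilon))$ so that the right side is at most $1/(100n)$.

One run of the algorithm constructs $\Phi$ and averages $f$ over $n$ independent copies of $Y+W$. The values of $f$ are read up to $\varepsilon/4$, and values of modulus above $10n$ are replaced by $0$. The error of the run is at most $3\varepsilon/4$ unless one of the following events occurs.

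- The construction of $\Phi$ fails. This has probability at most $0.01$.
- The nodes differ from an exact i.i.d. sample under an optimal coupling. This has probability at most $0.01$.
- The exact sample contains a value of modulus above $10n$. This has probability at most $0.01$.
- The mean of the exact sample has an error above $\varepsilon/2$. This has probability at most $0.04$.

Take the median of $O(\log(2/\varepsilon))$ independent runs and project it onto $[-1,1]$. By Hoeffding's inequality its error exceeds $3\varepsilon/4$ with probability at most $\varepsilon^2/10$. The error is always at most $2$. So the mean square error is at most $(\frac9{16}+\frac4{10})\varepsilon^2<\varepsilon^2$. The runs reuse the same memory. ∎

### 4.2. Volume

**Theorem 4.2.** *With the cost and memory of Theorem 4.1, the volume of $A\in\mathcal S_d(r)$ can be approximated with relative error at most $\varepsilon$, with probability at least $3/4$.*

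*Proof.* By Theorem 3.5(ii) it suffices to approximate the volume of $K=\Phi^{-1}(A)$. We use the telescoping product of [DFK91]. Put $K^{(j)}=K\cap2^{j/d}B$. Then $K^{(0)}=B$, and $K^{(m)}=K$ for some $m=O(d\log\Lambda)$. Moreover
$$\operatorname{vol}(K\cap tsB)\le t^d\operatorname{vol}(K\cap sB),\qquad t\ge1,\ s>0.\tag{4.1}$$
Hence the ratios $\operatorname{vol}(K^{(j-1)})/\operatorname{vol}(K^{(j)})$ lie in $[\frac12,1]$.

Estimate the $j$th ratio by the fraction of $O(m^3\varepsilon^{-2})$ samples from $K^{(j)}$, generated by Lemma 2.3, that fall into $2^{(j-1)/d}B$. By (4.1), an exact sample lies within $2^{1-b}$ of the boundary of this ball with probability $O(d2^{-b})$. So $b$-samples with $b=O(\log(\Lambda/\varepsilon))$ are accurate enough. By Chebyshev's inequality, all $m$ estimates have relative error at most $\varepsilon/(4m)$ with probability at least $0.9$. Multiplying them gives the assertion. ∎

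### 4.3. Integration with respect to log-concave densities

Let $\varrho=e^{-V}$ on $rB$, where $V$ is convex with Lipschitz constant $L$ and $V(0)=0$. A deterministic oracle returns $V$ to any requested accuracy. We want to approximate
$$S(f,\varrho)=\frac{\int_{rB}f\varrho\,dx}{\int_{rB}\varrho\,dx}$$
for $\|f\|_2\le1$, where the norm refers to the normalized density $\pi_\varrho$. The cost bound for the Metropolis algorithm in [Ru12, Theorem 4.9] is polynomial in $Lr$.

**Theorem 4.3.** *The integral $S(f,\varrho)$ can be approximated with error $\varepsilon$ within the cost and memory of Theorem 4.1, where $r$ is replaced by $Lr+\log(2/\varepsilon)$ throughout.*

*Proof.* After enlarging $L$ if necessary and rescaling, we may assume $L=1$ and $r\ge1$. Let $V_0=\min V$ and
$$E_t=\{(y,s)\in rB\times\mathbb R\mid V(y)\le s\le t\}.$$
If $x\in rB$ and $t\ge V(x)+1$, then $E_t$ contains the ball of radius $1/8$ around $((1-\frac1{4r})x,\,t-\frac14)$. So a known translate of $8E_t$ belongs to $\mathcal S_{d+1}(O(r+t-V_0))$. Comparing $s$ with a sufficiently accurate value of $V(y)$ provides a test. Hence Theorem 3.5 applies to $E_t$.

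*Finding a low point.* Fix an approximation $\tilde V$ with error at most $1/2$, and start at $x=0$. Put $t=\tilde V(x)+3/2$. Round $E_t$ and draw a $6$-sample $(y,s)$ of the uniform distribution on it. Move $y$ into $rB$ if necessary, and replace $x$ by $y$ if this lowers $\tilde V$.

Shrink $E_t$ by the factor $1-\frac1{d+2}$ towards a lowest point. The resulting set has at least a fraction $1/e$ of the volume. So with probability at least $1/3$ the gap $\gamma=\tilde V(x)-V_0$ becomes at most $(1-\frac1{d+2})\gamma+3$. The gap never increases. After $O(d\log(2r))$ repetitions we have $\gamma=O(d)$ with probability at least $0.99$.

*Sampling.* The distribution $\pi_\varrho$ is the marginal of the density proportional to $e^{-s}$ on $E_\infty$. Shrinking $E_\infty$ by the factor $1/2$ towards a lowest point shows that $\mathbf E\,e^{(s-V_0)/2}\le2^{d+1}$. So for $t=\tilde V(x)+2(d+b+3)$ the complement of $E_t$ has probability at most $2^{-b-1}$.

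Round this $E_t$ by Theorem 3.5. The image of the unit ball lies in $E_t$. Hence in the new coordinates $s$ is an affine function whose gradient $c$ has norm at most $t-V_0=O(d+b)$. We obtain $c$ by applying $\Phi$ to the origin and the unit vectors. Lemma 2.3, followed by $\Phi$, now gives $b$-samples of $\pi_\varrho$.

A shift by $w$ changes $\pi_\varrho$ by $O(d|w|)$ in total variation. So the proof of Theorem 4.1 applies with $b=O(\log(2d/\varepsilon))$. All bodies that were rounded have outer radius $O(d(r+\log(2/\varepsilon)))$. The extra factor $O(d)$ affects only the implied constants in (1.1). ∎

### 4.4. Notes and remarks

Trade-offs between memory and oracle calls have been studied mainly for convex optimization, following a question of Woodworth and Srebro [WS19]. Lower bounds can be found in [MSSV22, MNS26]. The recursive cutting-plane methods of Blanchard, Zhang and Jaillet [BZJ23] divide the quadratic memory by $p$, at a cost that is exponential in $p$. For sampling, volume and integration on $\mathcal S_d(r)$ we know of no earlier algorithm that combines nearly linear memory with a cost $d^{O(1)}r^{\delta}$ for arbitrarily small fixed $\delta$.

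Our bounds should be compared with a theorem of Blanchard [Bl24]. He considers the problem of finding a point of a convex subset of $B$ that contains a ball of radius $1/r$, given a separation oracle. For $\sqrt d\le r\le e^{d^{o(1)}}$ and $\delta\le1/4$, a randomized algorithm with fewer than $d^{1+\delta}$ bits needs $d^{-2\delta}r^{2(1-4\delta)-o(1)}$ queries. There the separating hyperplanes are chosen by an adversary and may change over time. Our hyperplanes are gradients of one fixed convex function, and we can ask for them again. Both properties are used in Chapter 3.

The results have three limitations. The exponents are large, so the theorems concern complexity and do not give a practical method. The oracle must be reproducible and accurate to $O(\log(2dr/\varepsilon))$ digits. Finally, we do not obtain a cost that is polynomial in $\log r$, which rounding achieves with quadratic memory.

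## Appendix

### A.1. Linear algebra in small memory

**Lemma A.1.** *Let $b\ge\log(2d)$. Let $H$ be an integer $d\times d$ matrix whose entries have modulus at most $2^b$ and are supplied on request. Then $\det H$ can be computed with $(db)^{O(1)}$ operations and requests, in memory $O(db)$. If $H\succeq I$ and $v$ is an integer vector with entries of modulus at most $2^b$, the same holds for the computation of $H^{-1}v$ up to $2^{-b}$.*

*Proof.* Let $\ell>d$ be a prime. For $j\le d$, the residue of $\operatorname{tr}H^j=\sum_i\langle H^je_i,e_i\rangle$ modulo $\ell$ is obtained by repeated matrix–vector products. Newton's identities then give $\det H$ modulo $\ell$. At any time only $O(d)$ residues are stored.

We have $|\det H|\le2^{2db}$. So the first $2db+2$ primes above $d$ determine $\det H$, and each of them has $O(\log(db))$ bits. We combine the residues one after another by the Chinese remainder theorem.

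For the second assertion use Cramer's rule, one coordinate at a time, and keep only $O(b)$ digits of each quotient. ∎

### A.2. Two facts from convex geometry

**Proposition A.2.**

*(i) (Auerbach.) For every norm $p$ on $\mathbb R^d$ there are vectors $a_1,\dots,a_d$ such that*
$$\max_i|\langle a_i,u\rangle|\le p(u)\le\sum_i|\langle a_i,u\rangle|,\qquad u\in\mathbb R^d.$$

*(ii) (Minkowski, Radon.) If a convex body $K\subset\mathbb R^d$ has centroid $m$, then $m-K\subset d(K-m)$. Consequently $K-K\subset(d+1)(K-m)$.*
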